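\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Strict NP and Homomorphism Preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SNP}{\mathrm{SNP}}
\newcommand{\UL}{\forall L^k_{\infty\omega}}
\newcommand{\sh}{\mathtt{sh}}
\newcommand{\ar}{\mathtt{ar}}
\newcommand{\tow}{\mathtt{tow}}
\newcommand{\K}{\mathcal K}

\begin{document}
\maketitle

\begin{abstract}
We study the sentences of Strict NP whose finite models are closed under inverse homomorphisms. We prove that every such sentence is equivalent to a monotone one without equality, with no increase in the arity of the quantified relations or in the number of first order variables. This extends the theorems of Feder and Vardi for arities one and two to all arities. We also prove an infinitary version, and we show that the result fails once a sentence may require its quantified binary relations to be total.
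\end{abstract}

\section{Introduction}

Strict NP \cite{kv87,py91}, $\SNP$, is the fragment of Existential Second Order Logic in which the first order part of a sentence is universal. It expresses graph colourability, every constraint satisfaction problem with a finite template, and the complement of every Datalog query. Since the work of Feder and Vardi \cite{fv98} it has been a standard logical framework for constraint satisfaction.

Every constraint satisfaction problem is closed under inverse homomorphisms: if $B$ has a solution and $A$ maps homomorphically to $B$, then $A$ has a solution. A simple syntactic condition guarantees this property. Call an $\SNP$-sentence \emph{monotone} if it does not use equality and the input relations occur in it only negatively. A preservation theorem states the converse, namely that closure under inverse homomorphisms can always be made visible in the syntax.

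Over finite structures such theorems are rare. The homomorphism preservation theorem for First Order Logic was established by Rossman \cite{rossman08} after a long effort; see also \cite{adk06}. On the other hand, Dawar and Kreutzer \cite{dk08} found a homomorphism closed query of Least Fixed Point Logic that is not definable in Datalog. Syntactic conditions for related closure properties in full Second Order Logic were recently given by Guzm\'an Pro and Rydval \cite{gr26}.

The work closest to ours is that of Feder and Vardi \cite{fv03}. They proved preservation theorems for existential infinitary logic with $k$ variables, for Datalog, and for $\SNP$ with no bound on the arity of the quantified relations. They also treated monadic and binary $\SNP$, in which this arity is at most one and two, respectively. To our knowledge, the question has since remained open for $r$-ary $\SNP$ with $r\ge 3$. The difficulty is that the input relations may have arity greater than $r$. In that case a sentence cannot eliminate their unwanted occurrences by guessing copies of them.

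In this paper we answer the question positively for every $r$. To each $\SNP$-sentence $\Phi$ we associate an explicit monotone sentence $\Phi^*$, with the same bounds on arity and on the number of first order variables. We prove that $\Phi^*$ defines the largest class of models of $\Phi$ that is closed under inverse homomorphisms (Theorem~\ref{main}). The preservation theorem follows (Corollary~\ref{hpt}). The translation respects the Horn and Krom fragments, and the result extends to sentences with the first order prefix $\exists^*\forall^*$ (Corollary~\ref{bs}).

The idea of evaluating a sentence on a large homomorphic preimage of the input is due to Feder and Vardi. We combine it with the Ramsey theorem for ordered structures, which we use to make the quantified relations canonical. This use of Ramsey theory follows Bodirsky, Pinsker and Tsankov \cite{bpt13}, and it has been applied to monotone monadic $\SNP$ in \cite{bmm21}. What matters here is that a canonical $r$-ary relation on the preimage is described by a bounded number of relations of arity at most $r$ on the input, whatever the arity of the input relations.

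In addition, we prove the preservation theorem for sentences whose universal part is an infinitary formula with $k$ variables (Theorem~\ref{inf}). Thus the second order and the infinitary theorems of \cite{fv03} can be combined in a single logic. Finally, we show that the restriction to a universal part cannot be dropped. If conjuncts of the form $\forall x\exists y\,Sxy$ are allowed, then binary quantifiers suffice to define a class that is closed under inverse homomorphisms, but is not definable in $\SNP$ of any arity (Theorem~\ref{counter}).

\section{Preliminaries}

\subsection{Strict NP}

All signatures are finite and relational, and all relation symbols have positive arity. Unless we say otherwise, structures are finite and nonempty. We use the same letter for a structure and its universe, and substructures are always induced. We write $[m]$ for $\{1,\ldots,m\}$.

A \emph{homomorphism} $h:A\to B$ between $\tau$-structures is a function such that $\vec a\in R^A$ implies $h(\vec a)\in R^B$ for every $R\in\tau$. We write $A\to B$ if there is such a function. A class $\mathcal C$ is \emph{closed under inverse homomorphisms} if $A\to B$ and $B\in\mathcal C$ imply $A\in\mathcal C$. This is the same as saying that its complement is closed under homomorphisms.

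\begin{definition}
An $\SNP$-sentence over $\tau$ is a sentence
\[
 \Phi=\exists\sigma\,\forall x_1\ldots\forall x_k\,\phi,
\]
where $\sigma$ is a signature disjoint from $\tau$, the prefix $\exists\sigma$ quantifies all its symbols, and $\phi$ is a quantifier free formula over $\tau\cup\sigma$, possibly with equality. If the symbols of $\sigma$ have arity at most $r$, we say that $\Phi$ is in $\SNP(r,k)$. No bound is placed on the arities in $\tau$.

The sentence $\Phi$ is \emph{monotone} if equality does not occur in $\phi$, and every $\tau$-atom in the negation normal form of $\phi$ is negated.\footnote{In the terminology of \cite{fv98}, this is \emph{monotone $\SNP$ without inequality}.}
\end{definition}

The models of a monotone sentence are closed under inverse homomorphisms. Indeed, if $h:A\to B$ is a homomorphism and the relations $S^B$ witness $\Phi$ in $B$, then their inverse images under $h$ witness $\Phi$ in $A$. For other sentences this argument can fail even when its conclusion is true.

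\begin{example}\label{tour}
The sentence $\exists S\,\forall x\forall y\,(x=y\lor(Sxy\leftrightarrow\lnot Syx))$ holds in every structure, so its models are closed under inverse homomorphisms. However, if $h$ identifies two elements, then no inverse image under $h$ is a witness, since it cannot tell these elements apart. This is why we will equip preimages with a linear order.
\end{example}

\subsection{Ramsey Theorems}

An \emph{ordered structure} is a structure together with a linear order on its universe. Isomorphisms of ordered structures preserve the order. A \emph{copy} of $E$ in $D$ is a substructure of $D$ that is isomorphic to $E$. Our main tool is the theorem of Ne\v set\v ril and R\"odl, which was proved independently by Abramson and Harrington.

\begin{theorem}[\cite{nr77,nr83,ah78}]\label{nr}
Let $E$ and $C$ be finite ordered structures over the same signature, and let $q\ge1$. Then there is a finite ordered structure $D$ such that, for every colouring of the copies of $E$ in $D$ with $q$ colours, some copy of $C$ in $D$ has all its copies of $E$ of the same colour.
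\end{theorem}

In Section~\ref{sec:counter} we will also need the standard bound for the classical Ramsey theorem.

\begin{theorem}[\cite{er52}]\label{er}
For every $k$ there is a function $\rho_k$, bounded by an iterated exponential function of fixed height, with the following property. If the $k$-element subsets of a set of size at least $\rho_k(q)$ are coloured with $q$ colours, then some subset of size $2k$ has all its $k$-element subsets of the same colour.
\end{theorem}

\section{Canonical Witnesses}

Throughout this section we fix disjoint signatures $\tau$ and $\sigma$, where the arities in $\sigma$ are at most $r$. We will show that if all homomorphic preimages of a structure $A$ have suitable $\sigma$-expansions, then these expansions can all be read off from one expansion of $A$ by relations of arity at most $r$.

\begin{definition}
Let $A$ be a $\tau$-structure. An \emph{$A$-structure} is an ordered $\tau$-structure $C$ together with a homomorphism $h:C\to A$ of $\tau$-structures. Substructures of $A$-structures carry the restrictions of the order and of $h$, and isomorphisms are required to respect both.

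A \emph{shape} of size $m$ is a $\tau$-structure with universe $[m]$, ordered in the natural way. Let $X=\{c_1<\cdots<c_m\}$ be a nonempty subset of an ordered $\tau$-structure $C$. Then $\sh(X)$ is the shape for which $i\mapsto c_i$ is an embedding into $C$. If $C$ is an $A$-structure, the \emph{type} of $X$ is the pair
\[
 \bigl(\sh(X),\,(h(c_1),\ldots,h(c_m))\bigr).
\]
\end{definition}

Thus two sets have the same type exactly when they induce isomorphic $A$-structures. We first adapt Theorem~\ref{nr} to this setting.

\begin{lemma}\label{ramsey}
For every $A$-structure $C$ and every $q\ge1$ there is an $A$-structure $D$ with the following property. For every colouring of the nonempty subsets of $D$ of size at most $r$ with $q$ colours, there is a copy of $C$ in $D$ in which any two such subsets of the same type have the same colour.
\end{lemma}

\begin{proof}
Consider first a single type of size at most $r$, given by an $A$-structure $E$. We code $A$-structures as ordered structures over $\tau\cup\{U_a:a\in A\}$, where the unary symbol $U_a$ is interpreted as $h^{-1}(a)$. Apply Theorem~\ref{nr} to the codes of $E$ and $C$, and let $D_0$ be the result.

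Delete from $D_0$ every element that does not lie in exactly one $U_a$. The predicates $U_a$ define a function $h$ from the remaining elements to $A$. Next, for each $R\in\tau$, delete from $R$ every tuple $\vec d$ with $h(\vec d)\notin R^A$. Call the result $D$. If a subset of $D_0$ induces the code of an $A$-structure, then none of its elements or tuples is deleted, so it induces the same $A$-structure in $D$. In particular $D$ is nonempty, and it is an $A$-structure.

A colouring of the subsets of $D$ now gives a colouring of the copies of $E$ in $D_0$. Choose a copy of $C$ in $D_0$ on which this colouring is constant. It is also a copy of $C$ in $D$, and it contains the same copies of $E$ in both structures. This proves the claim for one type.

Now let $t_1,\ldots,t_n$ be the types of size at most $r$ that occur in $C$. Put $C_0=C$, and obtain $C_i$ by applying the above to $C_{i-1}$ and $t_i$. Given a colouring of $C_n$, pass successively to copies of $C_{n-1},\ldots,C_0$, making the colouring constant on $t_n,\ldots,t_1$. Hence $D=C_n$ is as required.
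\end{proof}

Next we define the relations by which witnesses will be described.

\begin{definition}\label{pullback}
The signature $\sigma^*$ contains an $m$-ary symbol $S_{E,e}$ for every $S\in\sigma$, every shape $E$ of size $m\le\ar(S)$, and every surjection $e:[\ar(S)]\to[m]$.

Let $A^+$ be a $\sigma^*$-expansion of $A$, and let $C$ be an $A$-structure. The \emph{pullback} $C[A^+]$ is the following $\sigma$-expansion of the $\tau$-structure $C$. Let $S\in\sigma$ be $n$-ary. Every $n$-tuple from $C$ can be written uniquely as $(c_{e(1)},\ldots,c_{e(n)})$, where $c_1<\cdots<c_m$ and $e:[n]\to[m]$ is a surjection. With $E=\sh(\{c_1,\ldots,c_m\})$, we set
\[
 (c_{e(1)},\ldots,c_{e(n)})\in S^{C[A^+]}
 \iff (h(c_1),\ldots,h(c_m))\in S_{E,e}^{A^+}.
\]
\end{definition}

The signature $\sigma^*$ is finite, its arities are at most $r$, and it does not depend on $A$. Furthermore, pullbacks commute with substructures: if $C'$ is a substructure of the $A$-structure $C$, then $C'[A^+]$ is a substructure of $C[A^+]$.

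\begin{proposition}\label{canon}
Let $\K$ be a class of $(\tau\cup\sigma)$-structures that is closed under isomorphisms and substructures. For every $\tau$-structure $A$, the following are equivalent.
\begin{description}
\item[(a)] Every $\tau$-structure $B$ with $B\to A$ has an expansion in $\K$.
\item[(b)] There is a $\sigma^*$-expansion $A^+$ of $A$ such that $C[A^+]\in\K$ for all $A$-structures $C$.
\end{description}
\end{proposition}

\begin{proof}
Assume (b), and let $h:B\to A$ be a homomorphism. Any linear order turns $B$ into an $A$-structure, and $B[A^+]$ is then an expansion of $B$ in $\K$.

Now assume (a), and suppose that (b) fails. Let $A_1^+,\ldots,A_p^+$ be all the $\sigma^*$-expansions of $A$. For each $i$, choose an $A$-structure $C_i$ with $C_i[A_i^+]\notin\K$. Let $C$ be the disjoint union of $C_1,\ldots,C_p$, with the orders placed one after another. This is again an $A$-structure.

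Let $Z$ be the set of pairs $(S,e)$ such that $S\in\sigma$ and $e$ is a surjection from $[\ar(S)]$ onto some $[m]$. Let $D$ be given by Lemma~\ref{ramsey} for $C$ and $q=2^{|Z|}$. Since $D\to A$, it has an expansion $D'\in\K$. Give the subset $\{d_1<\cdots<d_m\}$ of $D$, where $m\le r$, the colour
\[
 \bigl\{(S,e)\in Z:\ e\text{ has range }[m]\text{ and }
 (d_{e(1)},\ldots,d_{e(\ar(S))})\in S^{D'}\bigr\}.
\]
Take a copy of $C$ in which the colour of a set depends only on its type, and identify it with $C$.

Define $A^+$ by putting $\vec a$ into $S_{E,e}^{A^+}$ if and only if $(S,e)$ belongs to the colour of some subset of $C$ of type $(E,\vec a)$. All subsets of $C$ of this type have the same colour. Hence, by Definition~\ref{pullback}, $C[A^+]$ is exactly the substructure of $D'$ induced by $C$. Now $A^+=A_i^+$ for some $i$. Then $C_i[A_i^+]$ is a substructure of $D'$, and so it belongs to $\K$. This contradicts the choice of $C_i$.
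\end{proof}

\section{Preservation in Every Arity}

When $\K$ is defined by a universal sentence, condition (b) of Proposition~\ref{canon} can be checked on $A$-structures of bounded size. There are finitely many shapes of that size, and the statement that a tuple is a homomorphic image of a given shape is a conjunction of atoms. This leads to the following translation.

\begin{theorem}\label{main}
From every sentence $\Phi\in\SNP(r,k)$ one can compute a monotone sentence $\Phi^*\in\SNP(r,k)$ such that, for all finite structures $A$,
\[
 A\models\Phi^*\iff B\models\Phi\text{ for every finite }B\text{ with }B\to A.
\]
\end{theorem}

\begin{proof}
Let $\Phi=\exists\sigma\,\forall x_1\ldots\forall x_k\,\phi$. Let $F$ be a shape of size $m\le k$, and let $f:[k]\to[m]$ be a surjection. We obtain $\phi_{F,f}(x_1,\ldots,x_m)$ from $\phi$ by replacing its atoms as follows.
\begin{enumerate}
\item An equality $x_i=x_j$ is replaced by the truth value of $f(i)=f(j)$.
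\item An atom $R(x_{i_1},\ldots,x_{i_n})$ with $R\in\tau$ is replaced by the truth value of $(f(i_1),\ldots,f(i_n))\in R^F$.
\item An atom $S(x_{i_1},\ldots,x_{i_n})$ with $S\in\sigma$ is replaced by $S_{E,e}(x_{j_1},\ldots,x_{j_l})$. Here $j_1<\cdots<j_l$ are the distinct numbers among $f(i_1),\ldots,f(i_n)$, the shape $E$ is that of $\{j_1,\ldots,j_l\}$ in $F$, and $e$ is determined by $f(i_t)=j_{e(t)}$.
\end{enumerate}
Let $\delta_F(x_1,\ldots,x_m)$ be the conjunction of the atoms $R(x_{j_1},\ldots,x_{j_n})$ such that $R\in\tau$ and $(j_1,\ldots,j_n)\in R^F$. We define
\[
 \Phi^*:=\exists\sigma^*\,\forall x_1\ldots\forall x_k\,
 \bigwedge_{F,f}\bigl(\delta_F\to\phi_{F,f}\bigr).
\]
The formulas $\phi_{F,f}$ contain neither equality nor symbols of $\tau$. Thus $\Phi^*$ is a monotone sentence of $\SNP(r,k)$.

Fix a $\sigma^*$-expansion $A^+$ of $A$. A tuple $\vec a\in A^m$ satisfies $\delta_F$ if and only if $i\mapsto a_i$ is a homomorphism from $F$ to $A$. In that case let $F_{\vec a}$ denote the resulting $A$-structure. Comparing the three rules with Definition~\ref{pullback}, we get
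\begin{equation}\label{atoms}
 A^+\models\phi_{F,f}(\vec a)\iff F_{\vec a}[A^+]\models\phi(f(1),\ldots,f(k)).
\end{equation}

We claim that $A^+$ satisfies the first order part of $\Phi^*$ if and only if $C[A^+]\models\forall\vec x\,\phi$ for all $A$-structures $C$. The direction from right to left follows from (\ref{atoms}) by taking $C=F_{\vec a}$. For the other direction, let $\vec c$ be a $k$-tuple in an $A$-structure $C$. Its entries induce a substructure isomorphic to some $F_{\vec a}$, and the isomorphism sends $\vec c$ to $(f(1),\ldots,f(k))$ for a surjection $f$. We have $A^+\models\delta_F(\vec a)$, and therefore $A^+\models\phi_{F,f}(\vec a)$. Since $\phi$ is quantifier free and pullbacks commute with substructures, (\ref{atoms}) gives $C[A^+]\models\phi(\vec c)$.

Let $\K$ be the class of finite models of $\forall\vec x\,\phi$. By the claim, $A\models\Phi^*$ is condition (b) of Proposition~\ref{canon}. The right hand side of the theorem is condition (a).
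\end{proof}

In other words, $\Phi^*$ defines the union of all classes of finite models of $\Phi$ that are closed under inverse homomorphisms. We can now state the preservation theorem.

\begin{corollary}\label{hpt}
Let $r,k\ge1$ and $\Phi\in\SNP(r,k)$. The following are equivalent.
\begin{description}
\item[(a)] The finite models of $\Phi$ are closed under inverse homomorphisms.
\item[(b)] $\Phi$ is equivalent on finite structures to a monotone sentence of $\SNP(r,k)$.
\item[(c)] $\Phi$ is equivalent to $\Phi^*$ on all structures, finite or infinite.
\end{description}
\end{corollary}

\begin{proof}
Clearly (c) implies (b), and we have already seen that (b) implies (a). If (a) holds, then $\Phi$ and $\Phi^*$ have the same finite models by Theorem~\ref{main}. By compactness, an $\SNP$-sentence holds in a structure if and only if it holds in all its finite substructures. Hence (c) follows.
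\end{proof}

The translation also keeps the form of clauses. Suppose that $\phi$ is in conjunctive normal form. Then the matrix of $\Phi^*$ can be written as a conjunction of clauses $\lnot\delta_F\lor\gamma_{F,f}$, where $\gamma$ is a clause of $\phi$. Such a clause has no more positive occurrences of quantified relations than $\gamma$, and no more negative ones. Consequently, Corollary~\ref{hpt} holds within the Horn fragment, which allows at most one positive occurrence per clause, and within the Krom fragment, which allows at most two occurrences per clause.

Leading existential first order quantifiers can be removed as well.

\begin{corollary}\label{bs}
Let $r\ge1$ and $k\ge2$. Let $\Psi=\exists\sigma\,\exists z_1\ldots\exists z_p\,\forall x_1\ldots\forall x_k\,\phi(\vec z,\vec x)$, where $\phi$ is quantifier free and the arities in $\sigma$ are at most $r$. If the finite models of $\Psi$ are closed under inverse homomorphisms, then $\Psi$ is equivalent on finite structures to a monotone sentence of $\SNP(r,k)$.
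\end{corollary}

\begin{proof}
We may assume that $p\ge1$. Consider the following property of $A$: for some shape $P$ of size at most $p$ and some $\vec c\in P^p$, the disjoint union $A\sqcup P$ has a $\sigma$-expansion that satisfies $\forall\vec x\,\phi(\vec c,\vec x)$.

This property is expressed by a sentence $\Phi\in\SNP(r,k)$. For fixed $P$ and $\vec c$, a relation on $A\sqcup P$ is described by the relations on $A$ obtained by filling some of its places with elements of $P$. Each $x_i$ either ranges over $A$ or is one of the finitely many elements of $P$, and we take the conjunction over all these cases. Every $\tau$-atom or equality with arguments in both parts is false, and those with all arguments in $P$ have known truth values. What remains is a fixed number of Boolean choices, namely $P$, $\vec c$ and the $\sigma$-atoms inside $P$. These are represented by unary relations $U$ subject to $\forall x_1\forall x_2\,(Ux_1\leftrightarrow Ux_2)$.

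If $A\models\Phi$, then $A\sqcup P\models\Psi$, and so $A\models\Psi$ by closure. Conversely, let $A\models\Psi$. The disjoint union of $p+1$ copies of $A$ maps to $A$, and therefore satisfies $\Psi$. Choose witnesses for $\sigma$ and $\vec z$. One of the copies contains none of the witnesses for $\vec z$. The substructure induced by this copy together with these witnesses shows that $A\models\Phi$. Thus $\Psi$ and $\Phi$ have the same finite models, and Corollary~\ref{hpt} applies.
\end{proof}

\section{Infinitary Sentences}

Proposition~\ref{canon} does not require $\K$ to be first order definable. We now apply it to the logic $\UL$, whose formulas are built from literals in the variables $x_1,\ldots,x_k$ by arbitrary conjunctions, arbitrary disjunctions and universal quantifiers. Such a formula is \emph{monotone} if it does not use equality and all its $\tau$-atoms are negated.

For empty $\sigma$, the next result gives the theorem of Feder and Vardi on existential infinitary logic, in complemented form. The random structure in the proof is an ordered variant of their method.

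\begin{theorem}\label{inf}
Let $\Phi=\exists\sigma\,\psi$, where $\psi$ is a $\UL$-sentence and the arities in $\sigma$ are at most $r$. Then there is a monotone $\UL$-sentence $\psi^*$ over $\tau\cup\sigma^*$ such that, for all finite structures $A$,
\[
 A\models\exists\sigma^*\,\psi^*\iff B\models\Phi\text{ for every finite }B\text{ with }B\to A.
\]
In particular, if the finite models of $\Phi$ are closed under inverse homomorphisms, then they are defined by a monotone sentence with the same bounds $r$ and $k$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the class of all $(\tau\cup\sigma^*)$-structures $A^+$ such that $C[A^+]\not\models\psi$ for some $A$-structure $C$, where $A$ is the $\tau$-reduct of $A^+$. The models of $\psi$ are closed under substructures. So by Proposition~\ref{canon} it suffices to define the complement of $\mathcal N$ by a monotone $\UL$-sentence.

Call a formula \emph{basic} if it is built from $\tau$-atoms and $\sigma^*$-literals in the variables $x_1,\ldots,x_k$ by finite conjunctions and existential quantifiers; equality is not allowed. Write $A^+\preceq B^+$ if every basic sentence true in $A^+$ is true in $B^+$. We will prove that
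\begin{equation}\label{upward}
 A^+\in\mathcal N\text{ and }A^+\preceq B^+\ \Longrightarrow\ B^+\in\mathcal N.
\end{equation}
It then follows that $\mathcal N$ is defined by
\[
 \bigvee_{A^+\in\mathcal N}\ \bigwedge\{\theta:\theta\text{ is a basic sentence and }A^+\models\theta\},
\]
and we can take $\psi^*$ to be the negation normal form of the negation of this sentence.

Assume the hypothesis of (\ref{upward}). Let $s$ and $t$ be assignments into $A$ and $B$ with the same domain $V\subseteq\{x_1,\ldots,x_k\}$. Write $s\preceq t$ if every basic formula with free variables in $V$ that holds in $A^+$ under $s$ holds in $B^+$ under $t$. This relation holds between the empty assignments, and it is preserved by restricting the domain. Moreover, if $s\preceq t$, $x_i\notin V$ and $a\in A$, then $s[a/x_i]\preceq t[b/x_i]$ for some $b\in B$. Otherwise each $b$ would be excluded by a basic formula $\theta_b$, and $\exists x_i\bigwedge_b\theta_b$ would contradict $s\preceq t$.

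Choose an $A$-structure $C$, with homomorphism $h$, such that $C[A^+]\not\models\psi$. We construct a $B$-structure $D$ with universe $C\times B\times[N]$, for a large $N$. Its order is any linear order that compares first coordinates first. Its homomorphism $g$ is the projection to $B$. For $R\in\tau$, call the fact $R\vec d$ \emph{admissible} if $g(\vec d)\in R^B$. We make each admissible fact true independently with probability $1/2$, and all other facts false.

We want $D$ to have the following extension property. Let $Y\subseteq D$ have fewer than $k$ elements, let $b\in B$, and let $c\in C$ differ from all first coordinates in $Y$. Prescribe truth values for the admissible facts over $Y\cup\{d\}$ that involve $d$, where $d$ stands for an element of the form $(c,b,i)$. Then some $i\in[N]$ realizes these values.

One such requirement concerns at most $q=\sum_{R\in\tau}k^{\ar(R)}$ facts for each $i$, and different values of $i$ concern disjoint sets of facts. Hence it fails with probability at most $(1-2^{-q})^N$. The number of requirements is polynomial in $N$. So for large $N$ we can fix a structure $D$ that meets them all.

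Let $I$ be the set of all maps $p:X\to D$, where $X\subseteq C$ and $|X|\le k$, with the following properties.
\begin{enumerate}
\item The first coordinate of $p(c)$ is $c$, for every $c\in X$.
\item The map $p$ is a partial isomorphism of $\tau$-structures.
\item For some injection $v:X\to\{x_1,\ldots,x_k\}$, the assignments given by $s(v(c))=h(c)$ and $t(v(c))=g(p(c))$ satisfy $s\preceq t$.
\end{enumerate}
The set $I$ contains the empty map and is closed under restrictions. Suppose that $p\in I$, $|X|<k$ and $c\in C\setminus X$. Take an unused variable $x$, and choose $b$ such that $s[h(c)/x]\preceq t[b/x]$. Since $h$ is a homomorphism and $\tau$-atoms are basic, every true fact of $C$ over $X\cup\{c\}$ corresponds to an admissible fact over $p(X)\cup\{(c,b,i)\}$. By the extension property, we can choose $i$ so that adding $c\mapsto(c,b,i)$ to $p$ gives a partial isomorphism. The extended map belongs to $I$.

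By properties 1 and 2, every $p\in I$ preserves the order and the shapes of subsets. By property 3, every $\sigma^*$-atom has the same truth value under $s$ and $t$, because both the atom and its negation are basic. By Definition~\ref{pullback}, $p$ is therefore a partial isomorphism from $C[A^+]$ to $D[B^+]$.

Thus $I$ is a winning strategy for Duplicator in the existential $k$-pebble game played with partial isomorphisms (compare \cite{kv95}). By induction, the maps in $I$ preserve all formulas in $k$ variables that are built from literals by arbitrary conjunctions, arbitrary disjunctions and existential quantifiers. In the quantifier step, we restrict the map to the values of the other $k-1$ variables, and then extend it to the witness. The sentence $\lnot\psi$ is equivalent to such a formula. Hence $D[B^+]\not\models\psi$, and $B^+\in\mathcal N$.
\end{proof}

\section{A Counterexample Beyond Strict NP}\label{sec:counter}

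A class closed under inverse homomorphisms is also closed under substructures. In view of Corollary~\ref{bs}, one might therefore expect that existential first order quantifiers are never needed to define such a class. We will now show that they are. As in \cite{dk08}, the example compares lengths of paths by means of a rapidly growing function. The proof of undefinability uses Ramsey's method of stretching models of universal sentences \cite{ramsey30}.

Let $\tow(0)=1$ and $\tow(\ell+1)=2^{\tow(\ell)}$. Let $\tau$ consist of unary symbols $P,Q$ and binary symbols $E,F$. The length of a walk is its number of edges.

\begin{definition}
The class $\mathcal T$ consists of the $\tau$-structures with the following two properties.
\begin{enumerate}
\item The relation $F$ is acyclic.
\item If there is an $E$-walk of length $\ell$ from an element of $P$ to an element of $Q$, then every $F$-walk has length at most $\tow(\ell)$.
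\end{enumerate}
\end{definition}

Homomorphisms send walks to walks of the same length, and closed walks to closed walks. Hence $\mathcal T$ is closed under inverse homomorphisms.

\begin{theorem}\label{counter}
The class $\mathcal T$ is defined by a sentence of the form
\[
 \exists\sigma\,\Bigl(\forall\vec x\,\phi\ \land\bigwedge_{S\in\sigma_0}\forall x\exists y\,Sxy\Bigr),
\]
where $\phi$ is quantifier free, $\sigma_0\subseteq\sigma$, and all symbols in $\sigma$ are binary. It is not defined by any $\SNP$-sentence.
\end{theorem}

\begin{proof}
A sentence of this form can quantify unary functions, since a function is a binary relation that is total and satisfies a universal uniqueness condition. Nested terms can be unfolded with additional universal variables.

We quantify a linear order, and thereby identify the universe with $\{0,\ldots,n-1\}$. We quantify functions $o$ and $s$ subject to
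\[
 o(x)\le z,\qquad x\le s(x),\qquad x<z\to\bigl(x<s(x)\land s(x)\le z\bigr).
\]
Then $o$ is constantly $0$, so we write $0$ for its value, and $s(x)=\min(x+1,n-1)$. We also quantify functions $u,v,w$ subject to
\begin{align*}
 u(0)&=0, & u(s(x))&=s(s(u(x))),\\
 v(0)&=s(0), & v(s(x))&=u(v(x)),\\
 w(0)&=s(0), & w(s(x))&=v(w(x)).
\end{align*}
The unique solutions are $2x$, $2^x$ and $\tow(x)$, each truncated at $n-1$. Finally we quantify functions $d$ and $g$ subject to
\begin{align*}
 Px&\to d(x)=0, & Exy&\to d(y)\le s(d(x)),\\
 Fxy&\to g(x)<g(y), & Qy&\to g(x)\le w(d(y)).
\end{align*}

Suppose that these conditions hold. Then $F$ is acyclic. If an $E$-walk of length $\ell$ leads from $P$ to $y\in Q$, then $d(y)\le\ell$. So an $F$-walk ending in $x$ has length at most $g(x)\le w(d(y))\le\tow(\ell)$. Conversely, given a structure in $\mathcal T$, choose any linear order. Let $d(x)$ be the $E$-distance from $P$ to $x$, or $n-1$ if $x$ is unreachable. Let $g(x)$ be the length of a longest $F$-walk ending in $x$, which is at most $n-1$. Since $w(n-1)=n-1$, all conditions hold. This proves the first claim.

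For the second claim, suppose that $\mathcal T$ is defined by $\exists\sigma\,\forall\vec x\,\phi\in\SNP(r,k)$. Let $A_{\ell,m}$ be the disjoint union of a directed $E$-path $a_0,\ldots,a_\ell$ and a set $L$ of size $m$ on which $F$ is a strict linear order. We put $P=\{a_0\}$ and $Q=\{a_\ell\}$. Then $A_{\ell,m}\in\mathcal T$ if and only if $m\le\tow(\ell)+1$.

Let $M$ be an expansion of $A_{\ell,\tow(\ell)}$ that satisfies $\forall\vec x\,\phi$. Colour each subset $\{b_1<\cdots<b_k\}$ of $L$ by the set of $\sigma$-atoms satisfied by the tuple $(a_0,\ldots,a_\ell,b_1,\ldots,b_k)$. The number of colours is at most
\[
 q=2^{|\sigma|(\ell+1+k)^r}.
\]
Choose $\ell$ so large that $\tow(\ell)\ge\rho_k(q)$. By Theorem~\ref{er}, there is a subset of $L$ of size $2k$ on which the colouring is constant. Let $H$ consist of its first $k$ elements. Any increasing $j$-tuple from $H$ can be extended to an increasing $k$-tuple by appending elements of the second half. Hence all increasing $j$-tuples from $H$ satisfy the same atoms with parameters $a_0,\ldots,a_\ell$.

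Now let $m$ be arbitrary. We define an expansion $M'$ of $A_{\ell,m}$. Let $S\in\sigma$, and consider a tuple with exactly $j\le k$ distinct entries outside the path. Replace these entries, in increasing order, by the first $j$ elements of $H$. We put the tuple into $S^{M'}$ if and only if the result is in $S^M$. Tuples with more than $k$ distinct entries outside the path are left out of $S^{M'}$.

Let $X$ be a set of $j\le k$ elements of $M'$ outside the path. Consider the map that fixes the path and sends $X$, in increasing order, to the first $j$ elements of $H$. By the property of $H$ just established, it is a partial isomorphism from $M'$ to $M$. So every $k$-tuple of $M'$ satisfies $\phi$. It follows that $A_{\ell,m}\in\mathcal T$ for all $m$, which is a contradiction.
\end{proof}

\section{Conclusions and Further Work}

We have shown that the homomorphism preservation theorem holds on finite structures for Strict NP of every arity, and that it costs no additional first order variables. The same is true when the universal part is infinitary. By contrast, totality conditions on binary relations already define classes that are closed under inverse homomorphisms and lie outside Strict NP.

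Our translation lists all shapes with at most $k$ elements, so $\Phi^*$ can be much longer than $\Phi$. It would be interesting to know how much of this growth is unavoidable.

A harder question concerns the full finite variable logic $L^\omega_{\infty\omega}$. Is every homomorphism closed class of finite structures that is definable in it also definable in its existential positive fragment? We do not settle this. Proposition~\ref{canon} passes to a substructure in order to make the witnesses canonical, and this step is not available when quantifiers alternate.

\end{document}
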